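\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Setting}[Theorem]{Setting}

\newcommand{\KK}{\mathbb K}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calF}{\mathcal F}
\newcommand{\frakm}{\mathfrak m}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\frakq}{\mathfrak q}
\newcommand{\ideal}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Ass}{Ass}
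\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Balanced ideals and star configurations]{Balanced ideals and symbolic powers of generalized star configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \emph{Mathematics Subject Classification}. 13A15, 13C14, 14N20.}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lin and Shen on generalized star configurations of hypersurfaces: the symbolic powers are sequentially Cohen--Macaulay, and they satisfy a containment of Harbourne--Huneke type and the Demailly-like bound. The proof rests on one induction, which filters the quotient by a \emph{balanced ideal} with complete intersections. It works directly with the given forms, over any field, and uses no polarization, Alexander duality, free resolutions or specialization.
\end{abstract}

\maketitle

\section{Introduction}

Given hypersurfaces in $\PP^n$ that meet properly, the union of their intersections, taken $c$ at a time, is a \emph{star configuration} of codimension $c$. The symbolic powers of its ideal are well understood; see \cite{GHM}, \cite{GHMN}, \cite{Man} and \cite{BDG}. This note concerns the generalization, studied by Lin and Shen in \cite{LS1} and \cite{LS2}, in which every hypersurface is repeated the same number of times.

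Let $R=\KK[x_0,\dots,x_n]$ be a standard graded polynomial ring over a field, with graded maximal ideal $\frakm$. A set $\calF=\{f_1,\dots,f_s\}$ of forms of positive degree is \emph{$h$-generic} if any $h+1$ or fewer of them form a regular sequence. For positive integers $a\le bs$, the \emph{uniform $a$-fold product ideal}, or \emph{generalized star configuration ideal}, is
\[
I_a(\calF^b)\coloneqq\ideal{f_1^{u_1}\cdots f_s^{u_s}: 0\le u_i\le b,\ u_1+\cdots+u_s=a}.
\]
Ordinary star configurations correspond to $b=1$. For larger $b$ there are usually embedded primes, and these take part in the definition of the \emph{symbolic powers}
\[
I^{(m)}\coloneqq\bigcap_{\frakp\in\Ass(R/I)}(I^mR_\frakp\cap R).
\]

The symbolic powers of an ordinary star configuration are Cohen--Macaulay by \cite{GHM} and \cite{GHMN}. Lin and Shen \cite{LS2} showed that those of $I_a(\calF^b)$ are sequentially Cohen--Macaulay. Their proof starts from a decomposition of $I^{(m)}$ obtained in \cite{LS1}. When the $f_i$ are variables, they polarize, pass to the Alexander dual, and establish linear quotients by a case analysis. They then transfer free resolutions to arbitrary forms by a deformation argument modeled on \cite{GHMN}. The case of variables also follows from Raicu's computation of Ext modules \cite{Rai}, which implies, as Murai observed, that all symmetric monomial ideals are sequentially Cohen--Macaulay. That route still needs the decomposition and the transfer.

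We replace these steps by one induction (Theorem~\ref{thm:filtration}), carried out in $R$ itself. It gives a depth bound, which leads to the sequential Cohen--Macaulay property. It also locates the associated primes, which lets us compute $I^{(m)}$ by localization. Beyond this we use only textbook facts on depth, dimension and regular sequences.

The inductive step has the form of a basic double link, a construction applied to star configurations in \cite{GHM} and \cite{GHMN}. The closest earlier argument is that of Mantero and Nguyen \cite[Section~4]{MN}. They enlarge the class of symbolic powers of matroid ideals by colons with squarefree monomials and split off one variable at a time; our shift vectors play the role of their squarefree monomials. Their ideals are unmixed and monomial, and their proof takes the Cohen--Macaulayness of the symbolic powers as known. Here we impose conditions in all codimensions up to $h$ at once and start the induction from the trivial ideals. Related tools in the unmixed case are the clean filtrations of \cite{BS} and the complete intersection quotients of \cite{Man}.

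Lin and Shen also extended to $I_a(\calF^b)$ a containment and a degree bound proved for $b=1$ in \cite{BGHN}. For this part we keep the known rounding method, which goes back to \cite[Theorem~4.2]{CEHH}, and only shorten it.

Write $\alpha(J)$ for the initial degree of a nonzero homogeneous ideal $J$. The statement to be proved is the following.

\begin{Theorem}[{\cite[Theorem~1.1]{LS2}}]\label{thm:main}
Let $a,b$ be positive integers with $(b-1)s+1<a\le bs$, and put $h=bs-a+1$. Let $\calF=\{f_1,\dots,f_s\}$ be an $h$-generic set of forms of degree $d$ in $R$. Then $I=I_a(\calF^b)$ has big height $h$, and the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $R/I^{(m)}$ is sequentially Cohen--Macaulay for every $m\ge1$.
\item For all $k,\ell,m\ge1$,
\[
I^{(\ell(h+m-1)-h+k)}\subseteq\frakm^{d((\ell-1)(h-1)+k-1)(bh-(bs-a))}\,(I^{(m)})^\ell.
\]
\item For all $\ell,m\ge1$,
\[
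\frac{\alpha(I^{(\ell)})}{\ell}\ge\frac{\alpha(I^{(m)})+h-1}{m+h-1}.
\]
\end{enumerate}
\end{Theorem}

The hypothesis $n\ge h$ of \cite{LS2} follows from $h$-genericness. The standing assumptions there that $\KK$ is infinite and that $s\ge n+1$ will not be needed.

\section{Balanced ideals}

This section introduces a class of ideals that contains the symbolic powers in question and is suited to induction.

\begin{Setting}\label{set:forms}
Let $1\le h<s$, and let $f_1,\dots,f_s$ be $h$-generic forms of degree $d$. For $S\subseteq[s]\coloneqq\{1,\dots,s\}$, put $P_S\coloneqq\ideal{f_i:i\in S}$, so that $P_\varnothing=0$. Let $\calA$ be the set of primes that are minimal over some $P_S$ with $|S|=h$.
\end{Setting}

If $|S|\le h+1$, then $R/P_S$ is Cohen--Macaulay, and its associated primes are the minimal primes of $P_S$, all of height $|S|$. In particular,
\begin{equation}\label{eq:few}
\text{a prime of height $c\le h$ contains at most $c$ of the forms $f_i$.}
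\end{equation}

\subsection{Definition and the filtration property}
Let $\NN=\{0,1,2,\dots\}$. For $X\subseteq[s]$ and $u\in\NN^X$, we write $f^u=\prod_{i\in X}f_i^{u_i}$, $u(S)=\sum_{i\in S}u_i$ and $|u|=u(X)$. The unit vectors are denoted by $e_i$. A vector is \emph{balanced} if any two of its entries differ by at most one.

\begin{Definition}
Let $X\subseteq[s]$, $0\le c\le h$ and $w=(w_0,\dots,w_c)\in\ZZ^{c+1}$, and let $v\in\NN^X$ be balanced. We denote by $B(X,w,v)$ the ideal generated by all $f^u$ with $u\in\NN^X$ such that
\begin{equation}\label{eq:balanced}
(u+v)(S)\ge w_{|S|}\qquad\text{for all $S\subseteq X$ with $|S|\le c$.}
\end{equation}
We call it a \emph{balanced ideal of level $c$}, with \emph{shift vector} $v$.
\end{Definition}

The set $S=\varnothing$ is allowed in \eqref{eq:balanced}, so the ideal is zero when $w_0>0$.

\begin{Theorem}\label{thm:filtration}
Let $J=B(X,w,v)$ be balanced of level $c$. Then $R/J$ has a finite filtration by graded submodules whose factors are, up to degree shifts, of the form $R/P_S$ with $S\subseteq X$ and $|S|\le c$.
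\end{Theorem}

\begin{proof}
If $w_0>0$, then $J=0=P_\varnothing$. Assume that $w_0\le0$. If $c=0$ or $X=\varnothing$, then $J=R$ and the empty filtration will do. Also $J=R$ when $|v|$ is large enough, since all entries of the balanced vector $v$ are then large. We may therefore use induction on $c$ and, for fixed $X$ and $w$, descending induction on $|v|$.

Choose $i\in X$ with $v_i$ smallest. Then $v+e_i$ is balanced, and the induction hypotheses apply to both
\[
J'\coloneqq B(X,w,v+e_i)\quad\text{and}\quad
J''\coloneqq B\bigl(X\setminus\{i\},\,(w_1-v_i,\dots,w_c-v_i),\,v|_{X\setminus\{i\}}\bigr),
\]
the latter being of level $c-1$. We claim that
\begin{equation}\label{eq:link}
J=f_iJ'+J''\qquad\text{and}\qquad J''\subseteq J'.
\end{equation}
The generators $f^u$ of $J$ with $u_i\ge1$ are exactly the generators of $J'$ multiplied by $f_i$. Suppose instead that $u_i=0$. Then $(u+v)_i=v_i$ is a smallest entry of $u+v$. Replacing one element of a nonempty set $S\not\ni i$ by $i$ thus does not increase $(u+v)(S)$. So it suffices to test \eqref{eq:balanced} on the sets containing $i$, and these give exactly the inequalities defining $J''$. This proves the equality in \eqref{eq:link}. The inclusion follows because $J\subseteq J'$.

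The factors $R/P_S$ of $R/J''$ have $i\notin S$ and $|S|\le c-1$, so $f_i$ is regular on each of them. By the snake lemma, $f_i$ is regular on $R/J''$, and $R/(J''+\ideal{f_i})$ is filtered with factors $R/P_{S\cup\{i\}}$. Now \eqref{eq:link} gives $J:f_i=J'+(J'':f_i)=J'$, and hence an exact sequence
\[
0\to (R/J')(-d)\xrightarrow{\ f_i\ }R/J\to R/(J''+\ideal{f_i})\to0.
\]
Both ends have filtrations of the required kind, and therefore so does $R/J$.
\end{proof}

\begin{Example}
Take $s=3$, $h=2$, $w=(0,0,2)$ and $v=0$. Raising the shift vector to $(1,0,0)$, $(1,1,0)$ and $(1,1,1)$ in turn, the decompositions \eqref{eq:link} read
\begin{align*}
\ideal{f_1f_2f_3,\,f_1^2f_2^2,\,f_1^2f_3^2,\,f_2^2f_3^2}&=f_1\ideal{f_2f_3,\,f_1f_2^2,\,f_1f_3^2}+\ideal{f_2^2f_3^2},\\
\ideal{f_2f_3,\,f_1f_2^2,\,f_1f_3^2}&=f_2\ideal{f_3,\,f_1f_2}+\ideal{f_1f_3^2},\\
\ideal{f_3,\,f_1f_2}&=f_3R+\ideal{f_1f_2}.
\end{align*}
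In the resulting filtration, each $R/P_S$ with $|S|=2$ occurs three times.
\end{Example}

\subsection{Depth and associated primes}
We need two consequences of the filtration. As usual, the zero module has infinite depth.

\begin{Corollary}\label{cor:depth-ass}
Let $J$ be a balanced ideal of level $c$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\depth R/J\ge n+1-c$.
\item Every associated prime of $R/J$ lies in a member of $\calA$. Consequently,
\[
J=\bigcap_{\frakp\in\calA}(JR_\frakp\cap R).
\]
\end{enumerate}
\end{Corollary}

\begin{proof}
Part (a) holds because every factor in Theorem~\ref{thm:filtration} has depth at least $n+1-c$.

An associated prime $\frakq$ of $R/J$ is associated to some factor $R/P_T$. It is thus homogeneous of height $|T|\le h$. Choose $S\supseteq T$ with $|S|=h$. The ideal $\frakq+P_S$ arises from $\frakq$ by adding $h-|T|$ forms of positive degree, so $\dim R/(\frakq+P_S)\ge n+1-h$ by Krull's theorem. Hence $\frakq+P_S$ lies in a prime of height at most $h$, and such a prime is minimal over $P_S$.

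Finally, if $x\in R\setminus J$, then $J:x$ lies in an associated prime of $R/J$, and so in some $\frakp\in\calA$. For this prime, $x\notin JR_\frakp$.
\end{proof}

\section{Sequential Cohen--Macaulayness of the symbolic powers}

We now identify the symbolic powers of $I_a(\calF^b)$ with balanced ideals and deduce Theorem~\ref{thm:main}(a).

\begin{Setting}\label{set:main}
From here on, $a,b,h,\calF$ and $I$ are as in Theorem~\ref{thm:main}. The bounds on $a$ say that $1\le h<s$, so Setting~\ref{set:forms} applies. Put $\mu_c\coloneqq bc-(h-1)$ for $0\le c\le h$, and note that
\[
\mu_0\le0\qquad\text{and}\qquad\mu_h=(b-1)h+1=bh-(bs-a)\ge1.
\]
For $m\ge1$, let
\[
U_m\coloneqq\{u\in\NN^s: u(S)\ge m\mu_{|S|}\text{ whenever }|S|\le h\},\qquad
J_m\coloneqq\ideal{f^u:u\in U_m}.
\]
\end{Setting}

Thus $J_m=B([s],(m\mu_0,\dots,m\mu_h),0)$ is balanced of level $h$. The inequalities defining $U_m$ can be rewritten as
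\begin{equation}\label{eq:deficit}
\sum_{i\in S}(mb-u_i)\le m(h-1)\qquad\text{whenever }|S|\le h.
\end{equation}

\subsection{Generators of the symbolic powers}
The next description is due to Lin and Shen \cite[Section~4]{LS1}. Corollary~\ref{cor:depth-ass} reduces it to a local check.

\begin{Proposition}\label{prop:symbolic}
The ideal $I$ has big height $h$, and $I^{(m)}=J_m$ for every $m\ge1$.
\end{Proposition}

\begin{proof}
We first show that $I=J_1$. For a generator $f^u$ of $I$, the numbers $b-u_i$ are nonnegative with sum $h-1$, so $u\in U_1$. Conversely, let $u\in U_1$ and $T=\{i:u_i<b\}$. An $h$-element subset of $T$ would violate \eqref{eq:deficit}, so $|T|<h$. Applying \eqref{eq:deficit} to $T$ gives $\sum_i\min\{u_i,b\}\ge bs-(h-1)=a$, whence $f^u\in I$.

Now fix $\frakp\in\calA$, minimal over $P_S$ with $|S|=h$. By \eqref{eq:few}, the forms $f_j$ with $j\notin S$ are units in $R_\frakp$. We prove two facts.
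\begin{enumerate}[label=\textup{(\roman*)}]
\item \emph{The prime $\frakp$ is associated to $R/I$.} Let $g=\prod_{i\in S}f_i^{b-1}\prod_{j\notin S}f_j^b$. It has $a-1$ factors, and $P_S\,g\subseteq I$. Up to a unit of $R_\frakp$, it is a monomial of degree $\mu_h-1$ in the regular sequence $(f_i)_{i\in S}$. The associated graded ring of an ideal generated by a regular sequence is a polynomial ring in the classes of the generators \cite[Theorem~1.1.8]{BH}, so $g\notin P_S^{\mu_h}R_\frakp$. As $I=J_1\subseteq P_S^{\mu_h}$, we obtain $P_S\subseteq I:g\subseteq\frakp$. Hence $\frakp$ is minimal over $I:g$, and $R/(I:g)$ embeds in $R/I$.

\item \emph{We have $I^mR_\frakp=J_mR_\frakp$.} A sum of $m$ elements of $U_1$ lies in $U_m$, so $I^m\subseteq J_m$. Conversely, let $u\in U_m$. Put $\delta_i=\max\{mb-u_i,0\}$ for $i\in S$, and $\delta_i=0$ otherwise. Then $\delta_i\le mb$, and $|\delta|\le m(h-1)$ by \eqref{eq:deficit}. Write down each index $i$ consecutively $\delta_i$ times, and deal this list cyclically into $m$ piles. Each pile has at most $h-1$ entries and contains each index at most $b$ times. Dividing $f_1^b\cdots f_s^b$ by the forms indexed by one pile therefore leaves an element of $I$. The product of these $m$ elements is $\prod_if_i^{mb-\delta_i}$, which divides $f^u$ in $R_\frakp$.
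\end{enumerate}

By (i) and Corollary~\ref{cor:depth-ass}(b) for $I=J_1$, the maximal members of $\Ass(R/I)$ are exactly the primes in $\calA$. So $I$ has big height $h$. Since the maximal members suffice in the definition of $I^{(m)}$, it follows from (ii) and Corollary~\ref{cor:depth-ass}(b) for $J_m$ that
\[
I^{(m)}=\bigcap_{\frakp\in\calA}(I^mR_\frakp\cap R)=\bigcap_{\frakp\in\calA}(J_mR_\frakp\cap R)=J_m.\qedhere
\]
\end{proof}

\subsection{Filtration by level}
A finitely generated graded module is \emph{sequentially Cohen--Macaulay} if it has a finite increasing filtration by graded submodules whose factors are Cohen--Macaulay of strictly increasing dimensions. As in \cite[Section~3]{LS2}, we filter by dropping the conditions one codimension at a time.

\begin{Theorem}\label{thm:SCM}
In Setting~\ref{set:main}, the module $R/I^{(m)}$ is sequentially Cohen--Macaulay for every $m\ge1$.
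\end{Theorem}

\begin{proof}
Let $K_c\coloneqq B([s],(m\mu_0,\dots,m\mu_c),0)$, a balanced ideal of level $c$. By Proposition~\ref{prop:symbolic},
\[
I^{(m)}=K_h\subseteq K_{h-1}\subseteq\cdots\subseteq K_0=R.
\]
It suffices to show, for $1\le c\le h$, that $M\coloneqq K_{c-1}/K_c$ is zero or Cohen--Macaulay of dimension $n+1-c$. The depth lemma \cite[Proposition~1.2.9]{BH}, applied to the exact sequence $0\to M\to R/K_c\to R/K_{c-1}\to0$, and Corollary~\ref{cor:depth-ass}(a) give
\[
\depth M\ge\min\{\depth R/K_c,\ \depth R/K_{c-1}+1\}\ge n+1-c.
\]

Next, let $\frakp$ be a prime of height less than $c$, and let $g$ be the product of the $f_i$ outside $\frakp$. By \eqref{eq:few}, every $c$-element subset of $[s]$ contains the index of a factor of $g$. As $m\mu_h\ge m\mu_c$, this gives $g^{m\mu_h}K_{c-1}\subseteq K_c$, and so $M_\frakp=0$. Hence $\dim M\le n+1-c\le\depth M$, as required.
\end{proof}

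\section{The containment problem and the Demailly-like bound}

For a homogeneous ideal $I$ of big height $h$, the containment problem of Harbourne and Huneke \cite{HH}, in the general form discussed in \cite[Section~3]{BGHN}, asks whether
\begin{equation}\label{eq:HH}
I^{(\ell(h+m-1))}\subseteq\frakm^{\ell(h-1)}(I^{(m)})^\ell\qquad\text{for all }\ell,m\ge1.
\end{equation}
Theorem~\ref{thm:main}(b) is a sharper statement for $I=I_a(\calF^b)$. Following \cite{CEHH}, \cite{BGHN} and \cite{LS2}, we divide an exponent vector by $\ell$ and round down. The integrality observation in the proof of \cite[Theorem~3.6]{BGHN} turns out to work for every $b$. It makes the two numerical lemmas of \cite[Section~4]{LS2} unnecessary, along with the separate treatment of $b=1$ and $a=bs$.

We need one fact about minimal generators, which also appears in \cite[proof of Proposition~4.7]{LS1}.

\begin{Lemma}\label{lem:tight}
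If $y$ is a componentwise minimal element of $U_m$, then $y(S)=m\mu_h$ for some $S$ with $|S|=h$.
\end{Lemma}

\begin{proof}
Replacing every $y_i$ by $\min\{y_i,mb\}$ preserves \eqref{eq:deficit}, because the new sum over $S$ is the old sum over a subset of $S$. By minimality, all the terms $mb-y_i$ are therefore nonnegative. Since $\mu_h\ge1$, some entry of $y$ is positive. Lowering it by one violates \eqref{eq:deficit} for some $S$, so $y$ satisfies that inequality with equality. Enlarging $S$ to $h$ elements adds nonnegative terms and keeps \eqref{eq:deficit} valid, so equality persists.
\end{proof}

\begin{Theorem}\label{thm:containment}
In Setting~\ref{set:main}, let $k,\ell,m\ge1$ and $t=(\ell-1)(h-1)+k-1$. Then
\[
I^{(\ell m+t)}\subseteq\frakm^{dt\mu_h}(I^{(m)})^\ell.
\]
\end{Theorem}

Since $\ell m+t=\ell(h+m-1)-h+k$, this is Theorem~\ref{thm:main}(b).

\begin{proof}
By Proposition~\ref{prop:symbolic}, it is enough to consider $f^u$ with $u\in U_{\ell m+t}$. Put $q_i=\lfloor u_i/\ell\rfloor$. We claim that $q\in U_m$. Let $|S|=c\le h$. The inequality $q(S)\ge m\mu_c$ is trivial if $\mu_c\le0$. If $\mu_c\ge1$, then
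\[
\ell q(S)\ge(\ell m+t)\mu_c-c(\ell-1)\ge\ell m\mu_c+t-h(\ell-1)\ge\ell m\mu_c-(\ell-1).
\]
As $q(S)$ is an integer, we get $q(S)\ge m\mu_c$, proving the claim.

Choose a minimal element $y$ of $U_m$ with $y\le q$, and take $S$ as in Lemma~\ref{lem:tight}. Then $u-\ell y\in\NN^s$, and
\[
|u-\ell y|\ge u(S)-\ell y(S)\ge(\ell m+t)\mu_h-\ell m\mu_h=t\mu_h.
\]
Therefore $f^u=f^{u-\ell y}(f^y)^\ell\in\frakm^{dt\mu_h}(I^{(m)})^\ell$.
\end{proof}

\begin{Corollary}
In Setting~\ref{set:main}, the containment \eqref{eq:HH} and the bound in Theorem~\ref{thm:main}\textup{(c)} hold.
\end{Corollary}

\begin{proof}
For $k=h$ we have $t=\ell(h-1)$, and Theorem~\ref{thm:containment} gives \eqref{eq:HH} because $d\mu_h\ge1$. Since $(I^{(\ell)})^{h+m-1}\subseteq I^{(\ell(h+m-1))}$, comparing initial degrees yields
\[
(h+m-1)\,\alpha(I^{(\ell)})\ge\ell\bigl(h-1+\alpha(I^{(m)})\bigr).\qedhere
\]
\end{proof}

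Together with Proposition~\ref{prop:symbolic} and Theorems~\ref{thm:SCM} and~\ref{thm:containment}, this completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{BS} S.~Bandari and A.~Soleyman Jahan, \emph{The cleanness of (symbolic) powers of Stanley--Reisner ideals}, arXiv:1505.00634.

\bibitem{BDG} J.~Biermann, H.~De Alba, F.~Galetto, S.~Murai, U.~Nagel, A.~O'Keefe, T.~R\"omer and A.~Seceleanu, \emph{Betti numbers of symmetric shifted ideals}, J. Algebra \textbf{560} (2020), 312--342.

\bibitem{BGHN} S.~Bisui, E.~Grifo, H.~T.~H\`a and T.~T.~Nguyen, \emph{Demailly's conjecture and the containment problem}, J. Pure Appl. Algebra \textbf{226} (2022), 106863.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge Studies in Advanced Mathematics 39, Cambridge University Press, 1993.

\bibitem{CEHH} S.~M.~Cooper, R.~J.~D.~Embree, H.~T.~H\`a and A.~H.~Hoefel, \emph{Symbolic powers of monomial ideals}, Proc. Edinb. Math. Soc. (2) \textbf{60} (2017), 39--55.

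\bibitem{GHM} A.~V.~Geramita, B.~Harbourne and J.~Migliore, \emph{Star configurations in $\PP^n$}, J. Algebra \textbf{376} (2013), 279--299.

\bibitem{GHMN} A.~V.~Geramita, B.~Harbourne, J.~Migliore and U.~Nagel, \emph{Matroid configurations and symbolic powers of their ideals}, Trans. Amer. Math. Soc. \textbf{369} (2017), 7049--7066.

\bibitem{HH} B.~Harbourne and C.~Huneke, \emph{Are symbolic powers highly evolved?}, J. Ramanujan Math. Soc. \textbf{28A} (2013), 247--266.

\bibitem{LS1} K.-N.~Lin and Y.-H.~Shen, \emph{Symbolic powers and free resolutions of generalized star configurations of hypersurfaces}, arXiv:1912.04448.

\bibitem{LS2} K.-N.~Lin and Y.-H.~Shen, \emph{Symbolic powers of generalized star configurations of hypersurfaces}, J. Algebra \textbf{593} (2022), 193--216. Numbering follows arXiv:2106.02955.

\bibitem{Man} P.~Mantero, \emph{The structure and free resolutions of the symbolic powers of star configurations of hypersurfaces}, Trans. Amer. Math. Soc. \textbf{373} (2020), 8785--8835.

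\bibitem{MN} P.~Mantero and V.~Nguyen, \emph{Slightly mixed symbolic powers of matroids are locally glicci}, arXiv:2510.19018.

\bibitem{Rai} C.~Raicu, \emph{Regularity of $\mathfrak S_n$-invariant monomial ideals}, arXiv:1909.04650.

\end{thebibliography}

\end{document}
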